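\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmNT}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Fefferman--Stein inequality on the $k$-ary tree]
{A short proof of the Fefferman--Stein inequality on the infinite rooted $k$-ary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page, self-contained proof of the estimate
\[
w\left(\{x\in T: Mf(x)>\lambda\}\right)\le \frac{c_s}{\lambda}\int_T|f(x)|\,M(w^s)(x)^{\frac1s}\,dx,\qquad s>1,
\]
of Ombrosi, Rivera-R\'{\i}os and Safe for the Hardy--Littlewood maximal
function on the infinite rooted $k$-ary tree. It uses H\"older's inequality
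once, and an elementary fact about partial sums. It yields $c_s=24s/(s-1)$,
which has the optimal order as $s\to1$. We also determine which Orlicz
maximal functions may replace $M(w^s)^{1/s}$. An Appendix treats the
fractional maximal function by the same argument.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be the centered Hardy--Littlewood maximal operator on $\mathbb R^d$.
Fefferman and Stein \cite{FS} proved that, for every weight $w$,
\begin{equation}\label{eq:classical}
w\left(\{x\in\mathbb R^d: Mf(x)>\lambda\}\right)
\le\frac{c_d}{\lambda}\int_{\mathbb R^d}|f(x)|\,Mw(x)\,dx .
\end{equation}
The usual proof selects disjoint balls and then dilates them, so it depends
on the doubling property of Lebesgue measure.

A basic space without that property is the infinite rooted $k$-ary tree $T$,
$k\ge2$, in which every vertex has $k$ children. We write $o$ for its root,
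$d$ for the graph distance and $|A|$ for the cardinality of $A\subset T$.
Integrals are taken with respect to counting measure. A weight is a function
$w:T\to[0,\infty)$, and $w(A)=\sum_{x\in A}w(x)$. Every ball has the form
$B(x,r)=\{y:d(x,y)\le r\}$ with $r\ge0$ an integer, and we set
\[
Mf(x)=\sup_{r\ge0}\frac1{|B(x,r)|}\int_{B(x,r)}|f(y)|\,dy,
\qquad M_sw=M(w^s)^{\frac1s},\qquad s'=\frac s{s-1}.
\]
Although balls grow exponentially, Naor and Tao \cite{NT} obtained the
following bound.

\begin{thmNT}
The operator $M$ is of weak type $(1,1)$ on $T$, uniformly in $k\ge2$.
\end{thmNT}

On homogeneous trees the weak type $(1,1)$ also follows from the work of
Rochberg and Taibleson \cite{RT} on the Green operator, and Cowling, Meda and
Setti \cite{CMS} gave a simple proof of it.

Ombrosi, Rivera-R\'{\i}os and Safe \cite{ORS} showed that
\eqref{eq:classical} is false on $T$, even with an iterate of $M$ on the
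right-hand side, but that it becomes true when $Mw$ is replaced by $M_sw$
with $s>1$. The purpose of this note is to give a short proof of the latter
result, \cite[Theorem 1.1]{ORS}, which we state with an explicit constant.

\begin{thm}\label{thm:FS}
Let $k\ge2$ and $s>1$. For every weight $w$, every function $f$ on $T$ and
every $\lambda>0$,
\[
w\left(\{x\in T:Mf(x)>\lambda\}\right)
\le\frac{12}{1-k^{-1/s'}}\,\frac1\lambda\int_T|f(x)|\,M_sw(x)\,dx .
\]
In particular the estimate holds with $c_s=24s'$, independently of $k$.
\end{thm}

The proof in \cite{ORS} follows the scheme of \cite{NT}. A weighted count of
the pairs at distance $r$ in a product of two sets is obtained by splitting
both sets into generations and optimizing a parameter. A dyadic decomposition
of $f$ and a pigeonhole argument turn that count into a distributional
estimate for each spherical average, and these estimates are summed over $r$.
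The recent fractional version of Iba\~nez-Firnkorn and Recchi \cite{IR} is
proved by the same scheme.

Our proof needs none of these steps, and it does not use Theorem A. We
attach one ball $B_z$ to each vertex $z$ and show that these balls, counted
with suitable fractional multiplicities, cover the level set of $Mf$.
H\"older's inequality bounds $w(B_z)$, and a geometric series finishes the
argument.

Several ingredients come from earlier work. Passing to the Green kernel,
here $k^{-d(x,y)}$, and factoring it go back to \cite{RT}; see also
\cite{CMS}. Averages over ancestors and over descendants are the main tool of
Yang, Yuan and Zhang \cite{YYZ} in their characterization of the weighted
strong type bounds on $T$. On hyperbolic spaces, Rana \cite[Theorem B]{R}
derives one-weight weak type bounds from separate hypotheses on those two
directions. H\"older's inequality is also the source of decay in \cite{ORS}.
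The fact about partial sums is the one behind the Abel--Dini theorem
\cite[Chapter 3, Exercise 11]{Ru}. What we add is its use to build the
covering in Lemma~\ref{lem:cover}, which involves neither $w$ nor $s$.

The argument loses only an absolute constant, even in the scale of Orlicz
maximal functions, which P\'erez \cite{P} used in the analogous problem for
singular integrals. Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and strictly
increasing, with $\Phi(0)=0$, and put
\[
M_\Phi w(x)=\sup_{r\ge0}\,\inf\Big\{\mu>0:
\int_{B(x,r)}\Phi\Big(\frac{w(y)}\mu\Big)dy\le|B(x,r)|\Big\},
\qquad
K_\Phi=\sum_{j=0}^\infty\frac{\Phi^{-1}(k^j)}{k^j}.
\]
To our knowledge the next theorem is new.

\begin{thm}\label{thm:Orlicz}
Let $k\ge2$. There is a finite constant $C$ such that
\begin{equation}\label{eq:Orlicz}
w\left(\{x\in T:Mf(x)>\lambda\}\right)
\le\frac C\lambda\int_T|f(x)|\,M_\Phi w(x)\,dx
\end{equation}
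for all $w$, $f$ and $\lambda>0$ if and only if $K_\Phi<\infty$. In that case
the least such $C$ lies between $K_\Phi/12$ and $12K_\Phi$.
\end{thm}

\begin{cor}\label{cor:sharp}
For each $k\ge2$, the best constant in Theorem~\ref{thm:FS} is at least
$s'/(12\log k)$, so it tends to infinity as $s\to1$. The best constant valid
for all $k$ is comparable to $s'$. For $\Phi(t)=t\log^a(e+t)$ with $a\ge0$,
inequality \eqref{eq:Orlicz} holds if and only if $a>1$.
\end{cor}

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:FS}.
Theorem~\ref{thm:Orlicz} and its corollary are proved in
Section~\ref{sec:sharp}, and the Appendix recovers the estimate of \cite{IR}.

\section{Proof of Theorem \ref{thm:FS}}\label{sec:proof}

We write $z\preceq x$ if $z$ lies on the path from $o$ to $x$, endpoints
included. Each vertex has $k^r$ descendants at distance $r$, and at most
$(k+1)k^{j-1}$ vertices at distance $j\ge1$. Since $\frac{k+1}{k-1}\le3$,
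\begin{equation}\label{eq:volume}
k^r\le|B(x,r)|\le3k^r .
\end{equation}

\begin{lem}\label{lem:holder}
For all $y,z\in T$ and every integer $r\ge0$,
\[
w(B(z,r))\le3k^r\,k^{d(y,z)/s}\,M_sw(y).
\]
\end{lem}

\begin{proof}
Let $j=d(y,z)$. Since $B(z,r)\subset B(y,r+j)$, H\"older's inequality and
\eqref{eq:volume} give
\[
w(B(z,r))\le|B(z,r)|^{\frac1{s'}}\,|B(y,r+j)|^{\frac1s}\,M_sw(y)
\le3k^r\,k^{j/s}\,M_sw(y).\qedhere
\]
\end{proof}

Given a finitely supported $f\ge0$, not identically zero, define
\begin{equation}\label{eq:def}
\begin{gathered}
g(z)=\sum_{y\succeq z}k^{-d(z,y)}f(y),\qquad
u(x)=\sum_{z\preceq x}k^{-d(x,z)}g(z),\\
B_z=\{x\in T:k^{d(x,z)}<u(z)\}.
\end{gathered}
\end{equation}
Then $0<u<\infty$, because $g(o)>0$. The set $B_z$ is either empty or a ball
$B(z,r)$ with $k^r<u(z)$.

\begin{lem}\label{lem:cover}
If $Mf(x)>2$, then
\[
\sum_{z\in T}\frac{g(z)}{u(z)}\chi_{B_z}(x)\ge\frac12 .
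\]
\end{lem}

\begin{proof}
For every $y$, the last common ancestor $z$ of $x$ and $y$ satisfies
$d(x,y)=d(x,z)+d(z,y)$. This and the lower bound in \eqref{eq:volume} show
that
\begin{equation}\label{eq:green}
2<Mf(x)\le\sum_{y\in T}k^{-d(x,y)}f(y)\le u(x).
\end{equation}
Let $o=z_0,\dots,z_n=x$ be the path from the root to $x$, and put
\[
a_i=k^{i-n}g(z_i),\qquad A_i=a_0+\dots+a_i=k^{i-n}u(z_i).
\]
Then $A_n=u(x)>2$, and $x\in B_{z_i}$ exactly when $A_i>1$. The terms $a_i$
with $A_i\le1$ form an initial segment, so they add up to at most $1$. Hence
\[
\sum_{z\in T}\frac{g(z)}{u(z)}\chi_{B_z}(x)
\ge\sum_{i:\,A_i>1}\frac{a_i}{A_i}\ge\frac{A_n-1}{A_n}\ge\frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FS}]
By homogeneity and monotone convergence we may assume that $\lambda=2$ and
that $f$ is nonnegative, finitely supported and not identically zero.
Lemma~\ref{lem:holder} gives $w(B_z)\le3u(z)k^{d(y,z)/s}M_sw(y)$ for all $y$
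and $z$. Integrating Lemma~\ref{lem:cover} against $w$, we get
\begin{equation}\label{eq:final}
\begin{split}
w(\{Mf>2\})&\le2\sum_{z\in T}\frac{g(z)}{u(z)}\,w(B_z)
=2\sum_{y\in T}f(y)\sum_{z\preceq y}k^{-d(y,z)}\,\frac{w(B_z)}{u(z)}\\
&\le6\sum_{y\in T}f(y)M_sw(y)\sum_{z\preceq y}k^{-d(y,z)/s'}.
\end{split}
\end{equation}
A vertex has at most one ancestor at each distance, so the inner sum is at
most $(1-k^{-1/s'})^{-1}$. This is the stated estimate for $\lambda=2$.
Finally, $k^{-1/s'}\le2^{-1/s'}\le1-\frac1{2s'}$ by convexity of $2^{-t}$ on
$[0,1]$, which gives $c_s=24s'$.
\end{proof}

\begin{rem}
The operator $M$ enters only through \eqref{eq:green}. The same estimate
therefore holds for the larger operator $f\mapsto\sum_yk^{-d(\cdot,y)}|f(y)|$,
and in particular for the spherical maximal function of \cite{NT,ORS}.
\end{rem}

\section{Orlicz maximal functions and the size of the constant}\label{sec:sharp}

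\subsection{The upper bound in Theorem \ref{thm:Orlicz}}

Only Lemma~\ref{lem:holder} has to be changed. Let $j=d(y,z)$, $B=B(z,r)$,
$B'=B(y,r+j)$ and $\mu>M_\Phi w(y)$. By Jensen's inequality,
\[
\Phi\Big(\frac{w(B)}{\mu|B|}\Big)
\le\frac1{|B|}\int_{B'}\Phi\Big(\frac{w(x)}\mu\Big)dx\le\frac{|B'|}{|B|},
\]
that is, $w(B)\le\mu|B|\,\Phi^{-1}(|B'|/|B|)$. As $\Phi^{-1}$ is concave,
increasing and vanishes at $0$, the function $(a,b)\mapsto a\,\Phi^{-1}(b/a)$
is nondecreasing in each variable. Using $|B|\le3k^r$ and $|B'|\le3k^{r+j}$,
and letting $\mu$ decrease to $M_\Phi w(y)$, we obtain
\[
w(B(z,r))\le3k^r\,\Phi^{-1}(k^j)\,M_\Phi w(y).
\]
With this bound the last inner sum in \eqref{eq:final} becomes
$\sum_{z\preceq y}k^{-d(y,z)}\Phi^{-1}(k^{d(y,z)})\le K_\Phi$. Thus
\eqref{eq:Orlicz} holds with $C=12K_\Phi$. \qed

\subsection{The lower bound in Theorem \ref{thm:Orlicz}}

We adapt the counterexample for $s=1$ in \cite[Section 3.2]{ORS}. Let
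$T^i=\{x:d(o,x)=i\}$, fix $N\ge0$, and take
\[
f=\chi_{T^N},\qquad w=\sum_{i=0}^N\Phi^{-1}(k^{N-i})\chi_{T^i}.
\]
If $x\in T^i$ with $i\le N$, the ball $B(x,N-i)$ contains $k^{N-i}$ vertices
of $T^N$, so $Mf(x)\ge1/3$. Hence, for $0<\lambda<1/3$,
\begin{equation}\label{eq:lower}
w(\{Mf>\lambda\})\ge\sum_{i=0}^Nk^i\,\Phi^{-1}(k^{N-i})
=k^N\sum_{j=0}^N\frac{\Phi^{-1}(k^j)}{k^j}.
\end{equation}

Now let $y\in T^N$. Each $x\in B(y,r)$ is reached from $y$ by $m$ steps
towards the root followed by $l$ steps away from it, with $m+l\le r$. For
given $m$ and $l$ there are at most $k^l$ such vertices, and each of them
satisfies $\Phi(w(x))\le k^{m-l}$. Therefore
\[
\int_{B(y,r)}\Phi(w(x))\,dx\le\sum_{m=0}^r(r-m+1)k^m
\le k^r\sum_{n=0}^\infty\frac{n+1}{2^n}=4k^r\le4|B(y,r)|.
\]
By convexity $\Phi(w/4)\le\Phi(w)/4$, so $M_\Phi w(y)\le4$ and
$\int_TfM_\Phi w\le4k^N$. Insert this and \eqref{eq:lower} in
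\eqref{eq:Orlicz}. Letting $\lambda\to1/3$ and then $N\to\infty$ gives
$C\ge K_\Phi/12$. \qed

\subsection{Proof of Corollary \ref{cor:sharp}}

For $\Phi(t)=t^s$ we have $M_\Phi=M_s$ and
$K_\Phi=(1-k^{-1/s'})^{-1}\ge s'/\log k$. This proves the first assertion.
The second follows from the case $k=2$ and the bound $c_s=24s'$. For
$\Phi(t)=t\log^a(e+t)$, the quotient $\Phi^{-1}(k^j)/k^j$ is comparable to
$(1+j)^{-a}$, with constants depending on $a$ and $k$. So $K_\Phi<\infty$
exactly when $a>1$. \qed

\appendix
\section{The fractional maximal function}

For $0<\alpha<1$ and $s\ge1$ let
\[
M_{\alpha,s}f(x)=\sup_{r\ge0}|B(x,r)|^{\alpha-\frac1s}
\Big(\int_{B(x,r)}|f(y)|^s\,dy\Big)^{\frac1s},\qquad M_\alpha=M_{\alpha,1}.
\]
The following is \cite[Theorem 1.1]{IR}, here with a constant that does not
depend on $\alpha$.

\begin{thm}
Let $k\ge2$, $0<\alpha<1$ and $s>1$. For all $w$, $f$ and $\lambda>0$,
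\[
w\left(\{x\in T:M_\alpha f(x)>\lambda\}\right)
\le\frac{24s'}{\lambda}\int_T|f(x)|\,M_{\alpha,s}w(x)\,dx .
\]
\end{thm}

\begin{proof}
Make the same reductions as before, and use $q=k^{1-\alpha}$ in place of $k$
in \eqref{eq:def}. Since $|B(x,r)|^{\alpha-1}\le q^{-r}$, we have
$M_\alpha f\le u$, and the proof of Lemma~\ref{lem:cover} applies to
$M_\alpha f$ with $q$ in place of $k$. For $j=d(y,z)$, H\"older's inequality
gives
\[
w(B(z,r))\le|B(z,r)|^{\frac1{s'}}|B(y,r+j)|^{\frac1s-\alpha}M_{\alpha,s}w(y)
\le3q^{r+j}k^{-j/s'}M_{\alpha,s}w(y),
\]
where the second factor is estimated by the upper bound in \eqref{eq:volume}
if $\alpha\le1/s$ and by the lower bound otherwise. Thus
$q^{-j}w(B_z)/u(z)\le3k^{-j/s'}M_{\alpha,s}w(y)$, and we conclude as in
\eqref{eq:final}.
\end{proof}

\end{document}
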